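\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[square,numbers]{natbib}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Xin}{X_{\mathrm{in}}}
\newcommand{\Pin}{P_{\mathrm{in}}}

\begin{document}
\title{Spacetime replication of quantum information\\ with two modes per region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum state can be replicated across $N$ causal diamonds whenever no-cloning and no-signalling permit it. The known general strategies spend a quantum system on every pair of diamonds, and the best of them use $N(N-1)/2$ modes or qubits. We show that $2N$ suffice, both for continuous variables and for qudits of any dimension. Each diamond holds two systems, and a diamond that receives no request makes a Bell measurement and broadcasts the outcome. The count is optimal: for every $N\geq6$ we exhibit configurations in Minkowski spacetime that require $2N$ qudits of any exact protocol, and $2N$ modes of any exact linear protocol, even when classical communication is free. We also give an optical implementation for every $N$, whose encoder consists of $N$ two-mode squeezed states and one passive interferometer. At squeezing parameter $r$ its coherent-state fidelity exceeds $1/(1+\sqrt{N}e^{-2r})$. The factor $\sqrt N$ is optimal up to a constant for passive encoders, while passively encoded codes with one mode per pair of diamonds incur a factor of order $N$.
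\end{abstract}

\section{Introduction}
An unknown quantum state cannot be copied~\cite{WZ82}, and no signal can outrun light. Kent observed that these two prohibitions together limit how promptly a state can be produced on demand, and he introduced the summoning task to express that limit~\cite{Kent13,Kent12}. Hayden and May then proved that nothing else stands in the way: a collection of causal diamonds can all hold the same quantum information unless this would directly entail cloning or superluminal signalling~\cite{HM16}. Their theorem and the codes behind it have since been used for secret sharing in spacetime~\cite{HM19} and for distributing entanglement under timing constraints~\cite{DMW21,BMM26}.

The theorem does not say what replication costs. For $N$ diamonds, the efficient construction in~\cite{HM16} uses $N(N-1)$ qubits. Hayden, Nezami, Salton and Sanders~\cite{HNSS16} found continuous variable (CV) codes with $\binom N2$ modes. They also designed optical circuits for one configuration of four diamonds, and left circuits for general $N$ as an open problem. Wu, Khalid and Sanders~\cite{WKS18} adapted the CV codes to qubits and supplied qubit circuits. Their code has $\binom N2$ qubits for even $N$ and $\binom{N+1}{2}$ for odd $N$. To our knowledge these are the smallest counts established for arbitrary configurations.

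In this article we reduce the count to $2N$ modes or qudits, which improves on the CV codes for $N\geq6$ and on the qubit codes for $N\geq5$. We prove that $2N$ cannot be lowered in the worst case. The saving comes from replacing every quantum message between two diamonds by a classical one. The same construction gives optical encoders and decoders for all $N$, with added noise that grows as $\sqrt N$ instead of $N$.

The closest earlier protocol is due to Adlam and Kent~\cite{AK16}. When the diamonds can be ordered so that each can signal to all later ones, they teleport the state down the line until it meets a request, at a cost linear in $N$. We take from them the rule that an agent without a request makes a Bell measurement and broadcasts the result. What is new here is an entangled state that makes this rule work when the causal relations contain cycles, so that no such ordering exists. A conference abstract~\cite{WKDS17} also describes CV schemes that combine teleportation with secret sharing, reporting a saving for four diamonds but no general count. More broadly, recovering a secret from other parties' measurement outcomes~\cite{HBB99,GS13} and trading quantum shares for classical ones~\cite{NMI01} are established ideas in quantum secret sharing.

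\Cref{sec:rep} recalls the replication task, and \cref{sec:codes} presents the codes. In \cref{sec:rings} we describe configurations on which they are optimal. \Cref{sec:optics} treats the optical implementation and finite squeezing, and \cref{sec:conc} lists some remaining questions. The proofs are collected in the appendix.

\section{Replicating quantum information}\label{sec:rep}
Write $p\preceq q$ if $p=q$ or a future-directed causal curve runs from $p$ to $q$. Let $J^+(p)$ and $J^-(p)$ denote the causal future and past of $p$. A configuration consists of a starting point $s$ and $N$ pairs of request and reveal points $y_j\preceq z_j$. The $j$th \emph{causal diamond} is $D_j=J^+(y_j)\cap J^-(z_j)$.

As in~\cite{HM16,HNSS16}, replication is defined operationally by summoning. A referee hands Alice a system at $s$, in a state that is unknown to her and may be entangled with a reference. The referee then makes a request at exactly one point $y_k$, and Alice must return the system at $z_k$. She may station agents and share entanglement wherever she likes, and local operations are idealized as instantaneous.

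The theorem of~\cite{HM16} says that Alice can succeed precisely when
\begin{quote}
(a) $s\preceq z_j$ for every $j$, and\\
(b) for every pair $j\neq k$, at least one of $y_j\preceq z_k$ and $y_k\preceq z_j$ holds.
\end{quote}
We call such a configuration \emph{allowed}.

For each pair of diamonds, select one relation $y_j\preceq z_k$ that holds and denote it by an arrow $j\to k$. Define the $N\times N$ matrix $T$ by $T_{kj}=1$ if $j\to k$ and $T_{kj}=0$ otherwise. Every pair carries exactly one arrow, so
\begin{equation}\label{eq:tour}
I+T+T^\top=\vec 1\vec 1^\top ,
\end{equation}
where $\vec 1$ is the column vector of ones. Our construction uses nothing about the geometry beyond this identity.

We quote resource counts for an \emph{early start}, meaning that $s$ lies strictly in the past of every $y_j$. This is the setting in which the shares of the earlier codes can be sent directly from $s$ to the request points. The general case follows by a standard reduction~\cite{HM16,DMW21}. Alice encodes half of an entangled pair in the distant past and teleports the referee's system into it at $s$. By (a), the teleportation data reach every $z_j$. The cost is one additional pair, whatever the value of $N$.

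\section{Continuous variable codes}\label{sec:codes}
The codes of~\cite{HM16,HNSS16,WKS18} place a share on each edge of the complete graph on the diamonds, and each diamond decodes from the edges that touch it. We call these \emph{edge codes}. No edge can be left empty, since the diamonds at its ends would then recover the state from disjoint sets of shares. An edge code is therefore necessarily of quadratic size.

A measurement outcome, in contrast, can be copied and so can serve many edges at once. It can also be used without any risk of cloning, provided that the measurement destroys the measuring agent's own ability to decode. Our codes are arranged so that one measurement per diamond does this for all of its outgoing arrows.

We place two modes $A_j$ and $B_j$ on each \emph{vertex}. Quadratures obey $[X,P]=i$, and the vacuum variance is $1/2$. The commuting observables
\begin{equation}
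U_j=X_{A_j}-X_{B_j},\qquad V_j=P_{A_j}+P_{B_j}
\end{equation}
constitute the Bell measurement of CV teleportation~\cite{BK98}. Diamond $k$ will use the logical operators
\begin{equation}\label{eq:logical}
\bar X_k=X_{A_k}+\sum_{j:\,j\to k}U_j,\qquad
\bar P_k=P_{A_k}+\sum_{j:\,j\to k}V_j .
\end{equation}
These $N$ pairs can all represent the same encoded mode only if they obey the commutation relations of one mode, including across different diamonds. They do, because \cref{eq:tour} gives
\begin{equation}\label{eq:comm}
[\bar X_k,\bar P_l]=i\,(\delta_{kl}+T_{kl}+T_{lk})=i\qquad\text{for all }k,l.
\end{equation}
The code is a CSS stabilizer code with the following generators.

\medskip
\textbf{Pure $X$ stabilizer generators:} For $1\leq j\leq N$, let $g_j=X_{B_j}-\sum_{k:\,j\to k}U_k$. Equivalently, $g_j=\bar X_j-\sum_{k=1}^NU_k$.

\textbf{Pure $P$ stabilizer generators:} For $1\leq k\leq N-1$, let $h_k=\bar P_k-\bar P_N$.

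\medskip
Since $[U_k,\bar P_l]=i\delta_{kl}$, \cref{eq:comm} shows that each $g_j$ commutes with each $\bar P_l$, and hence with each $h_k$. The states annihilated by all $2N-1$ generators have the basis
\begin{equation}\label{eq:enc}
\ket{x}_{\rm enc}=\int d^Nu\;\delta\Big(x-\sum_ju_j\Big)\bigotimes_{j=1}^N\ket{u_j+\sigma_j}_{A_j}\ket{\sigma_j}_{B_j},
\qquad \sigma_j=\sum_{k:\,j\to k}u_k .
\end{equation}
Thus $x$ is split into $N$ summands. Each diamond holds its own summand, together with the total of the summands that will never be sent to it.

The encoder is built from controlled-sum (QND) gates. Put the input in $A_N$, prepare $A_1,\dots,A_{N-1}$ with $P=0$, and prepare every $B_j$ with $X=0$. Then, in the position basis,
\begin{enumerate}
\item[(E1)] subtract $A_j$ from $A_N$ for each $j<N$;
\item[(E2)] add $A_k$ to $B_j$ for each arrow $j\to k$;
\item[(E3)] add $B_j$ to $A_j$ for each $j$.
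\end{enumerate}
This takes $\binom N2+2N-1$ gates. Alice sends $A_j$ and $B_j$ to $y_j$, where her agents follow two rules.
\begin{itemize}
\item If there is no request at $y_j$, the agent measures $U_j$ and $V_j$ and broadcasts the outcomes $u_j$ and $v_j$.
\item If the request is at $y_k$, the agent sends $A_k$ to $z_k$. There it is displaced by $\bar u=\sum_{j:\,j\to k}u_j$ in position and by $\bar v=\sum_{j:\,j\to k}v_j$ in momentum.
\end{itemize}
The outcomes needed at $z_k$ arrive in time, because $j\to k$ implies $y_j\preceq z_k$.

For a qudit of dimension $d$, replace $\mathbb R$ by $\mathbb Z_d$ in the encoder and in \cref{eq:enc}. With $\omega=e^{2\pi i/d}$, the measurement is made in the Bell basis~\cite{BBCJPW93}
\begin{equation}\label{eq:bell}
\ket{\beta_{u,v}}=d^{-1/2}\sum_{\sigma\in\mathbb Z_d}\omega^{v\sigma}\ket{u+\sigma}\ket{\sigma},
\end{equation}
and the displacement becomes the Pauli operator $\ket x\mapsto\omega^{\bar v(x+\bar u)}\ket{x+\bar u}$.

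\medskip
\emph{Theorem 1:} In every allowed configuration of $N$ diamonds with an early start, this protocol summons one mode using $2N$ modes, exactly in the limit of infinite squeezing. For every $d\geq2$, it summons one qudit exactly using $2N$ qudits.

\medskip
We prove this in \cref{app:recovery}.

\subsection{Example: seven regions, fourteen modes}\label{sec:example}
Place seven request points at time zero on the corners of a regular heptagon, with labels taken modulo $7$. For each $k$, choose a disc containing $y_{k-3},y_{k-2},y_{k-1},y_k$ and no other corner. Let $z_k$ be the event whose past light cone meets time zero in that disc. Then $j\to k$ exactly when $k-j\in\{1,2,3\}$, so the configuration is allowed. No reveal point sees all the request points, and the diamonds therefore cannot be ordered as in~\cite{AK16}.

Here $\sigma_j=u_{j+1}+u_{j+2}+u_{j+3}$, and the decoded quadratures are
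\begin{equation}
\bar X_k=X_{A_k}+U_{k-1}+U_{k-2}+U_{k-3},\qquad
\bar P_k=P_{A_k}+V_{k-1}+V_{k-2}+V_{k-3}.
\end{equation}
Mode $A_k$ supplies four of the seven summands of $x$, and the other three arrive as classical messages. The code has $14$ modes or qubits, compared with $21$ modes in~\cite{HNSS16} and $28$ qubits in~\cite{WKS18}.

\section{Spacetime regions that require two modes each}\label{sec:rings}
Some configurations are cheap. If a single causal curve from $s$ visits every diamond, one mode is enough. We now show that other configurations need all $2N$ modes, even if Alice can act anywhere in spacetime.

We model a protocol as a finite circuit whose gates sit at spacetime points and whose wires follow future-directed causal curves. Each wire is either classical or quantum, and only quantum wires are counted. A gate may depend on whether there is a request at $y_j$ only if it lies in $J^+(y_j)$.

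In a \emph{qudit protocol} the gates are arbitrary quantum operations, and the wires have arbitrary finite dimensions. Such a protocol has error $\varepsilon$ if, for every request, it returns half of a maximally entangled state with fidelity (squared overlap) at least $1-\varepsilon$. Logarithms are to base two, $H_2$ is the binary entropy, and
\begin{equation}
\delta(\varepsilon)=H_2(\varepsilon)+\varepsilon\log(d^2-1).
\end{equation}

To count modes we must restrict the gates, because an arbitrary isometry can pack two modes into one. A \emph{linear protocol} may apply Gaussian unitaries, make homodyne measurements, displace modes by linear functions of the outcomes, and discard modes. Its ancillas are vacua or single-mode squeezed vacua with parameter $r$, and nothing else in the circuit depends on $r$. The protocol is \emph{exact} if, for every request and every coherent input, the differences between the output and input quadratures tend to zero in mean square as $r\to\infty$. This class contains the protocol of \cref{sec:codes} and the stabilizer schemes of~\cite{HNSS16}.

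The obstruction to using fewer systems involves only three diamonds at a time. Let $j,k,l$ be distinct, with $y_j\preceq z_k$ and $y_j\preceq z_l$, and define
\begin{equation}\label{eq:junction}
K=\{p\in J^+(y_j):\ p\text{ lies in the causal past of at least two of }z_j,z_k,z_l\}.
\end{equation}
This is where an agent who knows whether $y_j$ was requested can still choose among the three destinations. We call $(j;k,l)$ a \emph{fork} with \emph{junction} $K$ if neither $y_k$ nor $y_l$ lies in the causal past of $z_j$ or of any point of $K$.

\medskip
\emph{Lemma 1:} In a configuration with an early start, let $Q$ be the collection of quantum wires that enter the junction of a fork from outside.
\begin{enumerate}
\item[(i)] In every qudit protocol with error $\varepsilon\leq3/4$, we have $\log\dim Q\geq2\log d-2\delta(\varepsilon)$.
\item[(ii)] In every exact linear protocol, $Q$ contains at least two modes.
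\end{enumerate}

The argument is given in \cref{app:fork}. To apply it we need a configuration in which every diamond begins a fork. We start from the three-diamond cycle of~\cite{HM16}, whose request points are the corners of an equilateral triangle, and replace each corner by a small ring of request points (\cref{fig:rings}). Each reveal point is made lightlike to its own request point and to the whole of the preceding ring.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[blue!8] (2,0) circle (2.04);
\draw[dashed,blue] (2,0) circle (2.04);
\draw[gray] (0,0)--(4,0)--(2,3.464)--cycle;
\draw[ultra thick] (0,-0.4)--(0,0.4);
\draw[ultra thick] (3.654,-0.2)--(4.346,0.2);
\draw[ultra thick] (1.654,3.664)--(2.346,3.264);
\node[left] at (-0.1,0) {$C_1$};
\node[right] at (4.4,0.1) {$C_2$};
\node[above right] at (2,3.5) {$C_3$};
\fill[blue] (2,0) circle (0.08);
\node[below] at (2,-0.1) {$z_k$};
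\end{tikzpicture}
\caption{The three rings of request points at time zero, seen edge on from above. The shaded ball is the part of this time slice that can signal to $z_k$, for a request point $y_k$ on $C_2$. Its boundary contains $y_k$ and all of $C_1$, and the ball misses $C_3$.\label{fig:rings}}
\end{figure}

\medskip
\emph{Theorem 2:} For every $N\geq6$ there is an allowed configuration of $N$ diamonds in $3+1$ dimensions, with an early start, that contains $N$ forks with mutually spacelike junctions. On this configuration every exact linear protocol uses at least $2N$ modes. Every qudit protocol with error $\varepsilon\leq3/4$ uses quantum systems whose total dimension has logarithm at least $2N(\log d-\delta(\varepsilon))$. The same conclusions hold on a nonempty open set of configurations.

\medskip
\Cref{app:rings} gives the coordinates and the proof. Theorems 1 and 2 together fix the worst-case cost of exact replication at $2N$.

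The bound tolerates errors. Since $\delta(0.07)<\frac12\log d$ for all $d\geq2$, Lemma 1 demands two qudits at each junction already at fidelity $0.93$. It also holds for every $d$, so summoning many systems as a block does not lower the cost per system. Finally, even a non-Gaussian CV protocol needs one mode at each junction, as we note in \cref{app:fork}, so linear growth is unavoidable there too.

\section{Proposed experimental implementation}\label{sec:optics}
The circuit (E1)--(E3) has many QND gates, each of which requires squeezing a beam that carries the signal. We now give a variant whose encoder only mixes the input with squeezed vacua in a passive interferometer, as is done in CV secret sharing~\cite{TS02,AFGM19}. It has a free parameter $0<\lambda\leq1$, which we will use to minimize the noise.

\subsection{Encoding and decoding}
Define
\begin{equation}\label{eq:FG}
\gamma=\frac{\lambda^{-1}+\lambda}{2},\qquad\kappa=\frac{\lambda^{-1}-\lambda}{2},\qquad
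F=\lambda T+\gamma I,\qquad G=\lambda T-\kappa I .
\end{equation}

\subsubsection{Encoding}
Alice prepares $N$ two-mode squeezed vacua with parameter $r$, on pairs of modes $(A'_j,B_j)$. The combinations $X_{A'_j}-X_{B_j}$ and $P_{A'_j}+P_{B_j}$ each have variance $e^{-2r}$. She sends $B_j$ directly to $y_j$. She mixes the input with $A'_1,\dots,A'_N$ according to the $N\times(N+1)$ matrix
\begin{equation}\label{eq:O}
O=F^{-1}\,[\,\vec1\;|\;G\,],
\end{equation}
whose first column refers to the input, and sends the $j$th output $A_j$ to $y_j$.

We show in \cref{app:optics} that $F$ is invertible and that the rows of $O$ are orthonormal. Adding one row makes $O$ a real orthogonal matrix, which can be realized with at most $\binom{N+1}2$ beam splitters and some phase shifts~\cite{RZBB94}. The extra output is dumped at the encoder.

\subsubsection{Decoding}
An agent without a request measures $U_j$ and $V_j$, using a balanced beam splitter and two homodyne detectors. The requested agent applies the two-mode squeezer $\hat a_k\mapsto\gamma\hat a_k+\kappa\hat b_k^\dagger$, where $\hat a_k$ and $\hat b_k$ annihilate $A_k$ and $B_k$. Mode $A_k$ is then displaced by $(\lambda\bar u,\lambda\bar v)$. For $\lambda=1$ there is no squeezer, and decoding is a single displacement.

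\subsection{A model involving finite squeezing}
\subsubsection{Recovery fidelity}
Following~\cite{HNSS16}, we take the sources to be finitely squeezed and the other elements to be noiseless. Let $n_k$ be the number of arrows into $k$, and let $\Delta=\max_kn_k\leq N-1$.

\medskip
\emph{Theorem 3:} When the request is at $y_k$, the optical protocol returns the input state with a random Gaussian displacement of variance $\nu_ke^{-2r}$ in each quadrature, where $\nu_k=\lambda^2n_k+\kappa^2$. Every coherent state is recovered with fidelity
\begin{equation}\label{eq:fid}
\mathcal F_k(r)=\frac1{1+\nu_ke^{-2r}} .
\end{equation}
The choice $\lambda=1$ gives $\nu_k=n_k$, and the choice $\lambda=(4\Delta+1)^{-1/4}$ gives
\begin{equation}\label{eq:nu}
\max_k\nu_k=\frac{\sqrt{4\Delta+1}-1}{2}<\sqrt N .
\end{equation}

The calculation is in \cref{app:optics}. We also show there that the scaling does not rely on a noiseless squeezer in the decoder. If that squeezer is built from two further sources with the same parameter $r$, a suitable $\lambda$ gives $\max_k\nu_k=\sqrt\Delta-\frac14$ for $N\geq2$.

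For any exact linear protocol, define $\nu_ke^{-2r}$ to be the average of the noise variances added to the two quadratures at $z_k$. Call the protocol \emph{passively encoded} if, before the time of the requests, it does nothing but send the input and ancillas through a passive interferometer and distribute or discard the outputs. Its later operations may be any linear ones.

\medskip
\emph{Theorem 4:} Consider exact linear protocols that are passively encoded.
\begin{enumerate}
\item[(i)] On the three-ring configuration, every such protocol has $\max_k\nu_k\geq\sqrt{\lfloor N/3\rfloor}-\frac12$.
\item[(ii)] Every such protocol that uses an edge code has $\max_k\nu_k\geq(N-2)/2$.
\end{enumerate}

This is proved in \cref{app:noise}. The three-ring configuration has $\Delta=2N/3+O(1)$, so on it \cref{eq:nu} is asymptotically within a factor $\sqrt2$ of the best possible value.

\subsubsection{Fidelity thresholds}
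The certification procedure of~\cite{HNSS16} asks for a coherent-state fidelity of $2/3$ in every diamond, a benchmark taken from teleportation~\cite{GG01}. By Theorem 3, any allowed configuration with an early start passes once
\begin{equation}
e^{2r}\geq2\sqrt N .
\end{equation}
A passively encoded edge code cannot pass unless $e^{2r}\geq4(N-2)/5$. Indeed, added noise with covariance matrix $\Sigma$ gives fidelity $\det(I+\Sigma)^{-1/2}\leq(1+\operatorname{tr}\Sigma)^{-1/2}$, and Theorem 4 gives $\operatorname{tr}\Sigma\geq(N-2)e^{-2r}$ in some diamond. For large $N$, the required squeezing in decibels is therefore halved.

There is a gain in fidelity for small $N$ as well. The four-diamond configuration of~\cite{HNSS16} has $(n_1,\dots,n_4)=(1,1,2,2)$. The five-mode code designed for it there has worst-case fidelity $1/(1+2e^{-2r})$, which reaches $2/3$ at about $6$~dB of source squeezing. Our protocol with $\lambda^2=1/3$ has worst-case fidelity $1/(1+e^{-2r})$, which reaches $2/3$ at about $3$~dB, though it uses eight modes. Both figures assume noiseless decoders.

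\section{Conclusions and outlook}\label{sec:conc}
Replication requires a causal relation between every pair of diamonds, but those relations need only carry classical messages. Two modes or qudits per diamond then suffice for every allowed configuration, and there are configurations in ordinary spacetime where no diamond can make do with less. The protocol has an optical form for every $N$, with a passive encoder and with noise of the optimal order for such encoders.

Our lower bounds concern the worst case. Counting forks with mutually spacelike junctions bounds the cost of a given configuration from below, but we have not determined that cost exactly. The numbers of encoding gates and of classical links are still quadratic, and the geometry of light cones in a fixed dimension may allow both to be reduced. We have not analyzed optical loss. It would also be interesting to know whether the saving extends to the regions of arbitrary shape considered in~\cite{HM19}, which need not have a single earliest point at which to measure.

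\appendix
\section{Appendix}
\subsection{Proof of the recovery property}\label{app:recovery}
\emph{Proof of Theorem 1:} We treat modes first, in the Heisenberg picture. A superscript $0$ marks the initial quadratures of an ancilla. A gate that adds $c$ times mode $1$ to mode $2$ acts as $X_2\mapsto X_2+cX_1$ and $P_1\mapsto P_1-cP_2$.

Let $\hat u_j$ and $\hat p_j$ be the quadratures of $A_j$ after (E1). Then
\begin{equation}
\sum_j\hat u_j=\Xin,\qquad \hat p_j=\Pin+P^0_{A_j}\quad(j<N),\qquad\hat p_N=\Pin .
\end{equation}
After (E2) and (E3),
\begin{align}
X_{B_k}&=X^0_{B_k}+\sum_{l:\,k\to l}\hat u_l, & X_{A_k}&=\hat u_k+X_{B_k},\\
P_{A_k}&=\hat p_k-\sum_{j:\,j\to k}P^0_{B_j}, & P_{B_k}&=P^0_{B_k}-P_{A_k}.
\end{align}
Hence $U_j=\hat u_j$ and $V_j=P^0_{B_j}$. Measurement and displacement leave the delivered mode with the quadratures in \cref{eq:logical}. Every index other than $k$ is joined to $k$ by exactly one arrow, so each $\hat u_j$ appears exactly once in $\bar X_k$. Therefore
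\begin{equation}
\bar X_k=\Xin+X^0_{B_k},\qquad\bar P_k=\Pin+P^0_{A_k},
\end{equation}
where the last term is absent for $k=N$. The added terms are squeezed quadratures of independent ancillas, with variance $e^{-2r}/2$, and they vanish as $r\to\infty$. The same formulas give $g_j=X^0_{B_j}$ and $h_k=P^0_{A_k}$, which confirms that the generators are independent and that the circuit prepares the code.

For qudits, the encoder maps $\ket x$ to the uniform superposition in \cref{eq:enc} over all $u\in\mathbb Z_d^N$ with $\sum_ju_j=x$. Let the request be at $y_k$, and fix the outcomes $(u_j,v_j)$ for all $j\neq k$. By \cref{eq:bell}, only one term of the superposition survives, namely the one with $u_k=x-\sum_{j\neq k}u_j$.

In this term $B_k$ holds $\sigma_k$, which is determined by the outcomes and does not depend on $x$. System $A_k$ holds $u_k+\sigma_k=x-\bar u$. The amplitude is a constant times $\prod_{j\neq k}\omega^{-v_j\sigma_j}$. If $j\to k$ then $\sigma_j$ equals $x$ plus a constant, and otherwise $\sigma_j$ does not depend on $x$. So, up to a factor independent of $x$, this branch acts as
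\begin{equation}
\ket x\mapsto\omega^{-\bar vx}\ket{x-\bar u}_{A_k}.
\end{equation}
The Pauli correction turns the right-hand side into $\ket x$. Every branch is thus proportional to the identity, and the protocol implements the identity channel. $\blacksquare$

\subsection{The cost of a fork}\label{app:fork}
We first reduce an arbitrary circuit to a simple form. Only the requests $j$, $k$ and $l$ will be considered. Let
\begin{equation}
\Pi=\big(J^-(z_j)\cup J^-(K)\big)\setminus J^+(y_j).
\end{equation}
This set contains $s$, and it contains the causal past of each of its points. By the definition of a fork it is disjoint from $J^+(y_k)$ and $J^+(y_l)$, as well as from $J^+(y_j)$. The gates in $\Pi$ can therefore be executed first, and they are the same for all three requests.

Every wire that enters $K$ from outside starts in $\Pi$. To see this, let $p\notin K$ be its starting point. Then $p\in J^-(K)$, so $p$ is in the past of two of the three reveal points, and \cref{eq:junction} forces $p\notin J^+(y_j)$.

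Divide the quantum wires leaving $\Pi$ into $Q$ (those ending in $K$), $W$ (those ending in $D_j\setminus K$) and $E$ (all others). Let $C$ denote the classical wires leaving $\Pi$.

\medskip
\textit{Fact 1.} For request $j$, the output is obtained by a channel acting on $QWC$.

This holds because $J^-(z_j)\subseteq\Pi\cup D_j$, and each quantum wire from $\Pi$ to $D_j$ belongs to $Q$ or $W$.

\medskip
\textit{Fact 2.} For requests $k$ and $l$, one and the same channel acts on $QC$ and produces disjoint collections of wires $Q_k$ and $Q_l$. The output at $z_k$ is obtained by a channel acting on $Q_kEC$, and the output at $z_l$ by a channel acting on $Q_lEC$.

The common channel consists of the gates in $K$. They cannot distinguish the two requests, since $K$ is disjoint from $J^+(y_k)$ and $J^+(y_l)$. For the same reason $z_k,z_l\notin K$. Let $Q_k$ consist of all wires, quantum or classical, that run from $K$ to $J^-(z_k)\setminus K$, and define $Q_l$ in the same way. A point of $J^+(y_j)\setminus K$ lies in the past of at most one of the three reveal points. Hence $Q_k$ and $Q_l$ are disjoint, and no wire of $W$ ends in the past of $z_k$ or $z_l$. This gives Fact 2.

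\medskip
These facts hold for circuits of any kind. If $Q$ were empty, we could copy $C$ and run the decoders for requests $j$ and $k$ side by side, obtaining two outputs each as accurate as the protocol. By no-cloning, even a non-Gaussian CV protocol must therefore send at least one mode into $K$.

\medskip
\emph{Proof of Lemma 1(i):} The method is that of the entropic bounds on share sizes in quantum secret sharing~\cite{IMNTW05}. We use three consequences of strong subadditivity~\cite{LR73}: conditional entropy is concave; it cannot decrease when a channel acts on the conditioning system; and $S(M|Y)+S(M|Z)\geq0$ for disjoint systems $M,Y,Z$.

Suppose a state of two qudits $R,R'$ has fidelity $1-\eta$ with the standard maximally entangled state. Averaging it over the unitaries $U\otimes U^*$ preserves this fidelity and, by concavity, cannot decrease $S(R|R')$. The averaged state has entropy $\delta(\eta)$ and maximally mixed marginals. Hence the original state obeys
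\begin{equation}\label{eq:fano}
S(R|R')\leq\delta(\eta)-\log d .
\end{equation}

Now let Alice's input be maximally entangled with a reference $R$. Refine each operation in $\Pi$, including any discarding, into single Kraus operators whose labels determine its classical outputs. Let $c$ be the list of all labels. The distribution of $c$ is the same for the three requests. Given $c$, the wires $C$ have definite values and the state of $RQWE$ is pure. Let $1-\varepsilon_m$ be the fidelity for request $m$ conditioned on $c$, and evaluate all entropies at fixed $c$.

Purity, Fact 1 and \cref{eq:fano} give
\begin{equation}
S(R|E)=-S(R|QW)\geq\log d-\delta(\varepsilon_j).
\end{equation}
Fact 2 and \cref{eq:fano} give $S(R|Q_kE)\leq\delta(\varepsilon_k)-\log d$. Put $M=RWE$, whose state is unchanged by the gates in $K$. Then
\begin{equation}
I(Q_k:M)\geq I(Q_k:R\,|\,E)=S(R|E)-S(R|Q_kE)\geq2\log d-\delta(\varepsilon_j)-\delta(\varepsilon_k),
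\end{equation}
and likewise with $l$ in place of $k$. On the other hand, $Q_k$ and $Q_l$ are disjoint parts of a single state, so
\begin{equation}
I(Q_k:M)+I(Q_l:M)=2S(M)-S(M|Q_k)-S(M|Q_l)\leq2S(M)=2S(Q).
\end{equation}
Combining the last two displays yields
\begin{equation}
\log\dim Q\geq S(Q)\geq2\log d-\delta(\varepsilon_j)-\tfrac12\delta(\varepsilon_k)-\tfrac12\delta(\varepsilon_l).
\end{equation}
Finally, average over $c$. Each $\varepsilon_m$ has mean at most $\varepsilon$, and $\delta$ is concave on $[0,1]$ and increasing on $[0,3/4]$. The claim follows. $\blacksquare$

\medskip
\emph{Proof of Lemma 1(ii):} Work in the Heisenberg picture, representing each homodyne outcome by the quadrature that was measured. Up to constants, every variable on a wire is then a real linear combination of the initial quadratures of the input and the ancillas. Variables on distinct wires present at the same stage commute, and so do any two classical variables present at that stage.

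Let $\mathcal N$ be the span of the squeezed quadratures of all the ancillas used under the three requests. Its elements commute with one another and with the input. Let $X_m,P_m$ be the output quadratures for request $m$. Their coefficients do not depend on $r$, so exactness means that $X_m-\Xin$ and $P_m-\Pin$ lie in $\mathcal N$. For all $m,m'\in\{j,k,l\}$ it follows that
\begin{equation}\label{eq:outcomm}
[X_m,P_{m'}]=i,\qquad[X_m,X_{m'}]=[P_m,P_{m'}]=0 .
\end{equation}

Trace $X_m$ and $P_m$ back through the circuit, expressing them in terms of the wires leaving $\Pi$ and the ancillas prepared outside $\Pi$. Let $x_m$ and $p_m$ be the parts supported on $Q$. The later ancillas can appear only through $\mathcal N$, so neither they nor the variables of $C$ contribute to any commutator. By Facts 1 and 2, the only quantum wires common to the expansions for $j$ and for $k$ are those of $Q$, and likewise for $j$ and $l$. Thus \cref{eq:outcomm} gives
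\begin{equation}\label{eq:Qcomm}
[x_j,p_m]=[x_m,p_j]=i,\qquad[x_j,x_m]=[p_j,p_m]=0\qquad(m=k,l).
\end{equation}

Next consider the part of $X_k$ that is read from $Q_k$. It is the sum of $x_k$, variables of $C$, and quadratures of ancillas prepared in $K$. These ancillas reach the output only through $Q_k$, so their contribution lies in $\mathcal N$. The corresponding statements hold for $P_k$, $X_l$ and $P_l$. Variables on $Q_k$ commute with variables on $Q_l$, and we conclude that $x_k$ and $p_k$ commute with $x_l$ and $p_l$.

By \cref{eq:Qcomm}, $x_k$ and $p_k$ are linearly independent. If $Q$ had at most one mode, they would span all of its quadratures. Then $p_l$, which commutes with both, would vanish. This contradicts $[x_j,p_l]=i$. $\blacksquare$

\subsection{Construction of the three rings}\label{app:rings}
\emph{Proof of Theorem 2:} Let $\vec q_1,\vec q_2,\vec q_3\in\mathbb R^3$ be the corners of an equilateral triangle of side $1$, with indices modulo $3$, and put $\vec e_\alpha=\vec q_{\alpha+1}-\vec q_\alpha$. Let $C_\alpha$ be the circle of radius $\rho=1/10$ about $\vec q_\alpha$ in the plane perpendicular to $\vec e_\alpha$. Consider the events
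\begin{equation}
z_\alpha(\tau)=\big(\sqrt{\tau^2+\rho^2},\ \vec q_\alpha+\tau\vec e_\alpha\big),
\end{equation}
where the first coordinate is time and the speed of light is $1$. An event $(0,\vec y)$ lies in the past of $z_\alpha(\tau)$ exactly when
\begin{equation}\label{eq:ball}
|\vec y-\vec q_\alpha|^2-\rho^2\leq2\tau\,\vec e_\alpha\cdot(\vec y-\vec q_\alpha),
\end{equation}
with equality for lightlike separation. We test this condition on each ring.
\begin{enumerate}
\item If $\vec y\in C_\alpha$, both sides vanish, and the separation is lightlike for every $\tau$.
\item If $\vec y\in C_{\alpha+1}$, put $\eta=\vec e_\alpha\cdot(\vec y-\vec q_{\alpha+1})$, so that $|\eta|\leq\rho$. Then \cref{eq:ball} reads
\begin{equation}
\tau\geq\tau(\vec y):=\frac{1+2\eta}{2(1+\eta)} .
\end{equation}
We have $0<\tau(\vec y)\leq6/11$. As $\vec y$ moves around the ring, $\eta$ and $\tau(\vec y)$ range over intervals of positive length.
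\item If $\vec y\in C_{\alpha+2}$, the left side equals $1$, because $\vec q_\alpha$ lies on the axis of $C_{\alpha+2}$ at unit distance from its center. For $0<\tau\leq6/11$ the right side is at most $\frac{12}{11}(\frac12+\rho)<1$, so the condition fails.
\end{enumerate}

Choose $N$ points $\vec y_j$ in all, with $\lfloor N/3\rfloor$ or $\lceil N/3\rceil$ on each ring and with distinct values of $\tau(\vec y_j)$ within each ring. For $\vec y_j\in C_{\alpha+1}$, set $y_j=(0,\vec y_j)$ and $z_j=z_\alpha(\tau(\vec y_j))$. Set $s=(-2,\vec q_1)$, which is an early start. Each diamond can signal to all diamonds of the next ring by item 1, and to none of the preceding ring by item 3. By item 2, the diamonds within a ring are ordered by $\tau$. The configuration is therefore allowed.

Fix $j$, with $\vec y_j\in C_\alpha$. Since $N\geq6$, there are two distinct diamonds $k,l$ on $C_{\alpha+1}$. For each $m\in\{j,k,l\}$ the event $z_m$ is lightlike to $y_j$, so $J^+(y_j)\cap J^-(z_m)$ is the straight segment from $y_j$ to $z_m$.

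These three segments have different directions. The spatial positions of $z_k$ and $z_l$ are distinct points on the axis of $C_\alpha$, whereas $\vec y_j$ is off that axis. If the segments to $z_j$ and $z_k$ had the same direction, then $z_k\preceq z_j$ or $z_j\preceq z_k$. The first would put $y_k$ in the past of $z_j$, and the second would put the ring $C_{\alpha+2}$ in the past of $z_k$. Both contradict item 3, and the same reasoning applies to $z_l$.

The junction is thus the single point $y_j$. Neither $y_k$ nor $y_l$ lies in the past of $y_j$ or of $z_j$, so $(j;k,l)$ is a fork. The $N$ junctions are distinct points at time zero, so no system that enters one can be reused at another. Summing Lemma 1 over them gives the stated bounds.

Finally, consider perturbed configurations that keep all the relations $y_j\preceq z_k$ listed above. As the perturbation tends to zero, the junctions remain bounded, and since $\preceq$ is a closed relation, every limit point of the $j$th junction equals $y_j$. Failure of a causal relation is an open condition. Hence, for small enough perturbations, the same triples are forks and their junctions are mutually spacelike. Delaying every reveal point slightly makes all the required relations timelike, so these perturbations include an open set. $\blacksquare$

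\subsection{Derivation of the optical circuits}\label{app:optics}
\emph{Proof of Theorem 3:} We have $\gamma^2-\kappa^2=1$ and $\lambda(\gamma+\kappa)=1$. By \cref{eq:tour,eq:FG},
\begin{equation}\label{eq:gram}
FF^\top-GG^\top=(\gamma^2-\kappa^2)I+\lambda(\gamma+\kappa)(T+T^\top)=\vec1\vec1^\top .
\end{equation}
The matrix $F$ is invertible because $F+F^\top=\lambda^{-1}I+\lambda\vec1\vec1^\top$ is positive definite. \Cref{eq:gram} now gives
\begin{equation}
OO^\top=F^{-1}\big(\vec1\vec1^\top+GG^\top\big)(F^{-1})^\top=I,
\end{equation}
so the interferometer exists.

By \cref{eq:O}, the annihilation operators satisfy $\sum_jF_{kj}\hat a_j=\hat a_{\rm in}+\sum_jG_{kj}\hat a'_j$ for every $k$. The Bell measurement at $y_j$ determines $(U_j+iV_j)/\sqrt2=\hat a_j-\hat b_j^\dagger$. The decoded mode is therefore
\begin{align}
\hat a_{\rm out}&=\gamma\hat a_k+\kappa\hat b_k^\dagger+\lambda\sum_jT_{kj}(\hat a_j-\hat b_j^\dagger)
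=\sum_j\big(F_{kj}\hat a_j-G_{kj}\hat b_j^\dagger\big)\notag\\
&=\hat a_{\rm in}+\sum_jG_{kj}\big(\hat a'_j-\hat b_j^\dagger\big).
\end{align}
The noise added to $X$ is $\sum_jG_{kj}(X_{A'_j}-X_{B_j})$, and the noise added to $P$ is $\sum_jG_{kj}(P_{A'_j}+P_{B_j})$. These are commuting, centered Gaussian variables, independent of each other and of the input. Each has variance $e^{-2r}\sum_jG_{kj}^2=(\lambda^2n_k+\kappa^2)e^{-2r}$.

A coherent state displaced by $(x,p)$ has fidelity $e^{-(x^2+p^2)/2}$ with the original, and averaging over the noise gives \cref{eq:fid}. Lastly,
\begin{equation}
\max_k\nu_k=\lambda^2\Big(\Delta+\frac14\Big)+\frac1{4\lambda^2}-\frac12 ,
\end{equation}
which takes the value in \cref{eq:nu} at $\lambda^{-2}=\sqrt{4\Delta+1}$. $\blacksquare$

\medskip
We now replace the decoder's squeezer by off-line resources. In terms of the beam splitter outputs $\hat a_\pm=(\hat a_k\pm\hat b_k)/\sqrt2$, the mode $\gamma\hat a_k+\kappa\hat b_k^\dagger$ has quadratures
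\begin{equation}
\frac{\lambda^{-1}X_++\lambda X_-}{\sqrt2},\qquad\frac{\lambda P_++\lambda^{-1}P_-}{\sqrt2}.
\end{equation}
It can thus be produced by two single-mode squeezers placed between two balanced beam splitters. The scheme of Filip, Marek and Andersen~\cite{FMA05} uses one squeezed ancilla, a beam splitter, homodyne detection and feedforward to implement
\begin{equation}
X\mapsto\lambda X+\sqrt{1-\lambda^2}\,X^0,\qquad P\mapsto\lambda^{-1}P,
\end{equation}
where $X^0$ has variance $e^{-2r}/2$. Apply it to the $-$ mode, and apply it with $X$ and $P$ interchanged to the $+$ mode. This adds $(1-\lambda^2)/4$ to $\nu_k$, for a total of $\lambda^2n_k+(\lambda^{-2}-1)/4$. At $\lambda^{-2}=2\sqrt\Delta$ the maximum over $k$ is $\sqrt\Delta-\frac14$.

\subsection{Lower bounds on the noise}\label{app:noise}
\emph{Proof of Theorem 4:} Expand the output quadratures $X_k,P_k$ in terms of the modes leaving the interferometer and any later ancillas. Let $w_k$ be the sum of the squares of the coefficients of both $X_k$ and $P_k$ on the interferometer modes.

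A passive interferometer acts orthogonally on quadratures, so $w_k$ is also the sum of the squared coefficients on its inputs. By exactness the referee's mode accounts for $2$. The remainder falls on independent squeezed quadratures of variance $e^{-2r}/2$, and later ancillas only add independent noise. Hence
\begin{equation}\label{eq:weight}
\nu_k\geq\frac{w_k-2}{4}.
\end{equation}

Suppose that, on some set of interferometer modes, the parts $x_j,p_j$ of output $j$ and the parts $x_k,p_k$ of output $k$ satisfy $[x_j,p_k]=[x_k,p_j]=i$. Let $w$ and $w'$ be the contributions of these modes to $w_j$ and $w_k$. Writing $\|\cdot\|$ for the Euclidean norm of a coefficient vector, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
2\leq\|x_j\|\,\|p_k\|+\|p_j\|\,\|x_k\|\leq\sqrt{ww'} .
\end{equation}

For (i), let $w_{kj}$ be the contribution to $w_k$ from the modes that arrive at $y_j$. These modes form the system $Q$ for every fork $(j;k,l)$ with $k,l$ on the next ring. Their coefficients in an output are fixed by the gates downstream of $Q$, so they are the same coefficients as in \cref{app:fork}. By \cref{eq:Qcomm,eq:CS}, $w_{jj}w_{kj}\geq4$ for each $k$ on the next ring, and there are at least $n=\lfloor N/3\rfloor$ such $k$. Therefore
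\begin{equation}
\sum_kw_k\geq\sum_j\Big(w_{jj}+\frac{4n}{w_{jj}}\Big)\geq4N\sqrt n .
\end{equation}
Some $w_k$ is at least $4\sqrt n$, and \cref{eq:weight} gives (i).

For (ii), \cref{eq:outcomm} holds for any two requests $j$ and $k$, since it used only exactness. The two decoders have only the share on edge $jk$ in common, so that share supplies the whole of the commutators $[X_j,P_k]=[X_k,P_j]=i$. By \cref{eq:CS}, it contributes at least $4$ to $w_j+w_k$. Summing over edges gives $\sum_kw_k\geq2N(N-1)$. Some $w_k$ is at least $2(N-1)$, and \cref{eq:weight} gives (ii). $\blacksquare$

\end{document}
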